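\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\ch}{{\rm \bf Ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Ranking Patterns and the Mid-Hyperplane Arrangement without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamiya, Orlik, Takemura and Terao showed that the ranking patterns of $m$ objects on a line are counted by the chambers of the mid-hyperplane arrangement. With the help of a computer, they also showed that its characteristic polynomial splits over the integers exactly when $m\le7$. We give short proofs of both theorems which can be checked by hand. The first holds because a linear order is determined by its initial segments. In the second, the pigeonhole principle replaces the computer: a small abelian group has no room for $m$ elements with distinct pair sums, and this produces roots of the characteristic polynomial.
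\end{abstract}

\section{Introduction}

Among the models for ranking data, the unfolding model of Coombs~\cite{coo} has a particularly simple geometry. In its unidimensional form, $m$ objects are points $x_1,\dots,x_m$ on a line, and an individual located at $y$ ranks them from the nearest to the farthest. The rankings obtained as $y$ varies form the {\it ranking pattern} of the objects. Let $r(m)$ be the number of patterns which arise from objects $x_1<\dots<x_m$ in general position.

Kamiya, Orlik, Takemura and Terao~\cite{kott} introduced the mid-hyperplane arrangement $\A_m$ in order to find this number. Their main theorem \cite[Theorems 2.4 and 2.5]{kott} matches patterns with chambers and gives
\[
r(m)=|\ch(\A_m)|/m!.
\]
They then computed the characteristic polynomial $\chi(\A_m,t)$ for $m\le8$, and proved that it splits into linear factors over $\ints$ if and only if $m\le7$ \cite[Theorem 5.3]{kott}. We prove both theorems in full, without using any result of~\cite{kott}.

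The original proof of the first theorem builds the rankings inductively by transpositions, and recovers the transpositions by counting inversions. The survey of Kamiya, Takemura and Tokushige~\cite{ktt} states the key equivalence without proof. We obtain both directions at once by recording each ranking as its set of inversions. This encoding is classical. Compare the allowable sequences of Goodman and Pollack~\cite{gop}, and see Stanley~\cite{sta2} for a related correspondence between orderings and chambers.

The larger saving is in the second theorem. For $m\le7$ the proof in~\cite{kott} counts points over large finite fields by machine. For $m=7$ this calls for five primes $q>72$, each with $q^5$ candidate points. For $m\ge8$ it rests on a coefficient formula and a polynomial inequality whose verifications are omitted. Later work has kept to the finite field method. It was used for $m=9,10$ by Takemura and by Ishiwata, as reported in~\cite{ktt}, and recently for a related arrangement by Notik~\cite{not}. We know of no earlier proof of the second theorem which avoids a computer.

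Our idea is to count over groups so small that the answer is zero. This gives all but two of the nontrivial roots when $m\le7$. The sum of the roots and the sum of their squares give the other two, and the same two sums settle $m\ge8$.

Several ingredients are borrowed. The variance test for $m\ge8$ is that of~\cite{kott}. Formula (\ref{count}) is due to Kamiya, Takemura and Terao~\cite{ktt2} for cyclic groups and to Liu, Tran and Yoshinaga~\cite{lty} in general. Lemma~\ref{sidon} is the standard difference count for weak Sidon sets; see Ruzsa~\cite{ruz} and Haanp\"a\"a, Huima and \"Osterg{\aa}rd~\cite{hho}. The weights in Lemma~\ref{root} come from the primitive elements of the classical Hall algebra (see~\cite{shy}), although we check them directly.

The paper is arranged as follows. Section 2 proves the formula for $r(m)$. Section 3 finds the first two power sums of the roots of $\chi(\A_m,t)$. Section 4 determines the roots and $r(m)$ for $m\le7$, and Section 5 completes the proof of the factorization theorem. Section 6 contains some remarks.

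\section{Ranking maps and chambers}

Fix $m\ge3$. Let $\Phi\subset\ints^m$ consist of the following vectors, where the indices in each expression are distinct:
\begin{itemize}
\item[(I)] the {\it short} vectors $\be_i-\be_j$;
\item[(II)] the {\it long} vectors $\be_p+\be_q-\be_r-\be_s$.
\end{itemize}
The hyperplanes in $\bbR^m$ orthogonal to these vectors form the {\it mid-hyperplane arrangement} $\A_m$. Those of type (I) form the {\it braid arrangement} $\B_m$. The complement $M(\A_m)$ consists of the points $\bfx=(x_1,\dots,x_m)$ whose coordinates are distinct and whose midpoints $x_{ij}:=(x_i+x_j)/2$, $i<j$, are distinct. Its connected components are the {\it chambers} of $\A_m$, and $\ch(\A_m)$ denotes the set of chambers. By convexity, two points of $M(\A_m)$ share a chamber exactly when no hyperplane of $\A_m$ separates them.

For $\bfx\in M(\A_m)$ and a real number $y$ which is not a midpoint, put
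\[
\cR_{\bfx}(y):=(i_1\dots i_m)\quad\text{if}\quad |y-x_{i_1}|<\dots<|y-x_{i_m}|.
\]
The image of $\cR_{\bfx}$ is the {\it ranking pattern} of $\bfx$. Let $C_0$ be the chamber $x_1<\dots<x_m$ of $\B_m$. Then $r(m)$ is the number of ranking patterns of points of $C_0\cap M(\A_m)$.

\begin{theorem}\label{main}
Two points of $M(\A_m)$ in the same chamber of $\B_m$ have the same ranking pattern if and only if they lie in the same chamber of $\A_m$. Consequently
\[
r(m)=|\ch(\A_m)|/m!.
\]
\end{theorem}

\begin{proof}
Number the objects so that the chamber of $\B_m$ is $C_0$. A ranking is determined by its {\it inversions}, the pairs $i<j$ for which $j$ is ranked ahead of $i$. Since $x_i<x_j$, the point $y$ is closer to $x_j$ than to $x_i$ exactly when $x_{ij}<y$. So the set of inversions of $\cR_{\bfx}(y)$ is
\[
\{(i,j)\mid i<j,\ x_{ij}<y\}.
\]
Thus the ranking pattern is the family of initial segments of the order in which the midpoints appear on the line. A linear order and its family of initial segments determine each other. Hence two points have the same pattern exactly when they have the same midpoint order.

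On $C_0$, two midpoints with a common index always compare in the same way, and comparing two midpoints with no common index means choosing a side of a hyperplane of type (II). So having the same midpoint order means lying in the same chamber of $\A_m$.

Finally, permutations of the coordinates preserve $\A_m$ and act transitively on the $m!$ chambers of $\B_m$. Each of these therefore contains $r(m)$ chambers of $\A_m$.
\end{proof}

\section{The characteristic polynomial of $\A_m$}

Choose one vector from each pair $\pm\alpha$ in $\Phi$, and call the resulting set $\Phi^+$. It has $n:=\binom m2+3\binom m4$ elements. We use two classical facts, Whitney's formula for the characteristic polynomial and Zaslavsky's theorem \cite[Theorems 2.4 and 2.5]{sta1}:
\begin{equation}\label{whitney}
\chi(\A_m,t)=\sum_{S\subseteq\Phi^+}(-1)^{|S|}t^{\,m-\rk S},
\qquad |\ch(\A_m)|=|\chi(\A_m,-1)|.
\end{equation}
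The sum vanishes at $t=1$. It also vanishes at $t=0$, because $\Phi$ lies in the hyperplane of vectors with coordinate sum zero. So there are complex numbers $b_1,\dots,b_{m-2}$ with
\[
\chi(\A_m,t)=t(t-1)(t-b_1)\cdots(t-b_{m-2}).
\]

\begin{lemma}\label{sums}
We have $\sum b_i=n-1$ and
\[
\sum b_i(b_i-1)=2\binom m3+18\binom m4+60\binom m5+150\binom m6.
\]
\end{lemma}

\begin{proof}
Let $P$ run over the planes spanned by two vectors of $\Phi^+$, and put $n_P:=|P\cap\Phi^+|$. By (\ref{whitney}), the coefficients of $t^{m-1}$ and $t^{m-2}$ in $\chi(\A_m,t)$ are $-n$ and $\sum_P(n_P-1)$. This gives the first formula. Since $n(n-1)=\sum_Pn_P(n_P-1)$, it also gives
\[
\sum b_i(b_i-1)=n^2-n-2\sum_P(n_P-1)=\sum_P(n_P-1)(n_P-2).
\]

Suppose $n_P\ge3$. Projection to two suitable coordinates is injective on $P$, and sends $P\cap\Phi$ to three or four of the pairs
\[
\pm(1,0),\quad\pm(0,1),\quad\pm(1,1),\quad\pm(1,-1).
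\]
If one of the last two pairs is missing, then $n_P=3$, and $P\cap\Phi$ contains two triples with sum zero. Otherwise let $\alpha,\beta$ project to $(1,1),(1,-1)$. One of $(\alpha\pm\beta)/2$ lies in $\Phi$, so $\alpha\equiv\beta\pmod2$. Hence $\alpha,\beta$ are long vectors with the same support, and $(\alpha\pm\beta)/2$ are short vectors with disjoint supports. Such short vectors span $3\binom m4$ planes in all. Each of these has $n_P=4$ and contains four triples with sum zero. Therefore
\[
\sum_P(n_P-1)(n_P-2)=z+6\binom m4,
\]
where $z$ is the number of unordered triples in $\Phi$ with sum zero.

If $\alpha_1+\alpha_2+\alpha_3=0$, then every coordinate which is not zero in all three vectors equals $1$ in some $\alpha_a$, equals $-1$ in some $\alpha_b$, and equals $0$ in the third. Record it as an arc $a\to b$ labelled by that coordinate. In this way ordered triples correspond to arc-labelled loopless digraphs on $\{1,2,3\}$ in which each vertex has indegree and outdegree both $1$ or both $2$. Such a digraph decomposes into directed cycles, one or two through each vertex. The possibilities are as follows, two opposite triangles being the same as three $2$-cycles.
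\[
\begin{array}{l|c|c|c|c}
\text{shape}&\text{arcs}&\text{digraphs}&\text{labellings}&\text{product}/3!\\ \hline
\text{a triangle}&3&2&3!&2\\
\text{two different 2-cycles}&4&3&4!&12\\
\text{a triangle and a 2-cycle}&5&6&5!/2&60\\
\text{a doubled triangle}&6&2&6!/8&30\\
\text{three different 2-cycles}&6&1&6!&120
\end{array}
\]
The labels for $k$ arcs can be chosen in $\binom mk$ ways. So $z=2\binom m3+12\binom m4+60\binom m5+150\binom m6$, which proves the second formula.
\end{proof}

\section{Counting ranking patterns for $m\le7$}

For an abelian group $G$ of finite order $q$, let $N(G)$ be the number of $\bfx\in G^m$ such that $\alpha\cdot\bfx\ne0$ for all $\alpha\in\Phi$. In other words, the $x_i$ are distinct and the sums $x_i+x_j$, $i<j$, are distinct.

\begin{lemma}\label{sidon}
If $q$ is odd and $q\le m(m-3)$, then $N(G)=0$.
\end{lemma}

\begin{proof}
Suppose $\bfx$ is counted by $N(G)$. Call an ordered pair $(i,j)$ with $i\ne j$ {\it exceptional} if $2x_i=x_j+x_k$ for some $k\ne j$. For each $i$, at most one pair $\{j,k\}$ has sum $2x_i$. So at most $2m$ pairs are exceptional, and at least $m(m-3)$ are not.

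Suppose two different pairs satisfy $x_i-x_j=x_k-x_l\neq0$. Then $i\notin\{j,k\}$ and $x_i+x_l=x_j+x_k$, which forces $i=l$ or $j=k$. These cannot both hold, since $G$ has no element of order two. If $i=l$, then $(i,j)$ is exceptional, and if $j=k$, then $(k,l)$ is exceptional. Thus the other pairs have distinct nonzero differences, and $q-1\ge m(m-3)$.
\end{proof}

To relate $N(G)$ to $\chi(\A_m,q)$, let $T_S$ be the torsion subgroup of $\ints^m/\ints S$ for $S\subseteq\Phi^+$. The solutions in $G^m$ of the equations $\alpha\cdot\bfx=0$, $\alpha\in S$, are the homomorphisms $\ints^m/\ints S\to G$. Inclusion--exclusion gives
\begin{equation}\label{count}
N(G)=\sum_{S\subseteq\Phi^+}(-1)^{|S|}q^{\,m-\rk S}\,|\Hom(T_S,G)|.
\end{equation}

\begin{lemma}\label{root}
Let $q\le m(m-3)$ be an odd prime, $25$ or $27$. If $q$ divides none of the orders $|T_S|$, then $\chi(\A_m,q)=0$.
\end{lemma}

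\begin{proof}
Let $q$ be a power of the prime $p$. Only the $p$-part of $T_S$ affects (\ref{count}), and by hypothesis its order is less than $q$. If $q=p$, it is trivial, and $\chi(\A_m,q)=N(\ints_q)$. For $q=25$ and $q=27$ we tabulate $|\Hom(T,G)|$, with a row for each group $G$ of order $q$ and a column for each $p$-group $T$ of smaller order:
\[
\begin{array}{c|cc}
&0&\ints_5\\ \hline
\ints_{25}&1&5\\
\ints_5^2&1&25
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
&0&\ints_3&\ints_9&\ints_3^2\\ \hline
\ints_{27}&1&3&9&9\\
\ints_9\times\ints_3&1&9&27&81\\
\ints_3^3&1&27&27&729
\end{array}
\]
Combining the rows with weights $6,-1$ gives the constant row $5$ in the first table. The weights $39,-13,1$ give the constant row $27$ in the second. Hence (\ref{whitney}) and (\ref{count}) yield, in the respective cases,
\begin{align*}
5\,\chi(\A_m,25)&=6N(\ints_{25})-N(\ints_5^2),\\
27\,\chi(\A_m,27)&=39N(\ints_{27})-13N(\ints_9\times\ints_3)+N(\ints_3^3).
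\end{align*}
All the counts vanish by Lemma~\ref{sidon}.
\end{proof}

The hypothesis on $T_S$ follows from a slight sharpening of Hadamard's inequality.

\begin{lemma}\label{torsion}
For $m=5,6,7$, every odd divisor of $|T_S|$ is less than $7,13,23$, respectively.
\end{lemma}

\begin{proof}
Let $k=\rk S$. By the Smith normal form, $|T_S|$ divides every $k\times k$ minor of the matrix with rows $S$. Take $k$ independent vectors of $S$, and add short vectors to obtain $m-1$ independent rows $\alpha_1,\dots,\alpha_{m-1}$ of a matrix $B$. The columns of $B$ sum to zero, so its $m$ maximal minors have a common absolute value $d>0$. By Laplace expansion along the first $k$ rows, $|T_S|$ divides $d$. The Cauchy--Binet formula gives
\[
md^2=\det(BB^{T})=h_1^2\cdots h_{m-1}^2,
\]
where $h_i$ is the distance from $\alpha_i$ to the span of its predecessors. Since $h_i^2\le4$, we get $d\le7,13,24$. It remains to exclude $d=7,13,23$, that is,
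\[
md^2=245,\ 1014,\ 3703.
\]
These numbers are not divisible by $4$, and they exceed
\[
(15/16)^2\,4^{m-1}=225,\ 900,\ 3600.
\]
So all the $\alpha_i$ are long, since a short one would give $md^2\le4^{m-1}/2$. None is orthogonal to all the others, since a row of $BB^T$ would then be divisible by $4$. Reorder them so that $\alpha_1\cdot\alpha_2\ne0$. Now each of $\alpha_2$ and $\alpha_{m-1}$ has a nonzero integer inner product with a predecessor, which has length $2$. Hence $h_2^2,h_{m-1}^2\le4-\frac14$, and $md^2\le(15/16)^2\,4^{m-1}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{table}
For $m\le7$, the characteristic polynomials and the numbers of ranking patterns are as follows.
\[
\begin{array}{c|c|c}
m&\chi(\A_m,t)&r(m)\\ \hline
3&t(t-1)(t-2)&1\\
4&t(t-1)(t-3)(t-5)&2\\
5&t(t-1)(t-7)(t-8)(t-9)&12\\
6&t(t-1)(t-13)(t-14)(t-15)(t-17)&168\\
7&t(t-1)(t-23)(t-24)(t-25)(t-26)(t-27)&4680
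\end{array}
\]
\end{theorem}

\begin{proof}
For $m=3$, Lemma~\ref{sums} gives $b_1=2$. For $4\le m\le7$, Lemmas~\ref{root} and~\ref{torsion} supply the $m-4$ roots listed as known below. Two roots $u,v$ remain. Lemma~\ref{sums} gives $u+v$ and $u^2+v^2$, which determine them.
\[
\begin{array}{c|c|c|c|c|c|c}
m&\sum b_i&\sum b_i^2&\text{known roots}&u+v&u^2+v^2&u,v\\ \hline
4&8&34&\text{none}&8&34&3,5\\
5&24&194&7&17&145&8,9\\
6&59&879&13,17&29&421&14,15\\
7&125&3135&23,25,27&50&1252&24,26
\end{array}
\]
Finally, $r(m)=|\chi(\A_m,-1)|/m!$ by Theorem~\ref{main} and (\ref{whitney}).
\end{proof}

\section{The characteristic polynomial for $m\ge8$}

\begin{theorem}\label{split}
The polynomial $\chi(\A_m,t)$ splits into linear factors in $\ints[t]$ if and only if $m\le7$. For $m\ge8$ it has a nonreal root.
\end{theorem}

\begin{proof}
Theorem~\ref{table} covers $m\le7$. Dividing the formulas of Lemma~\ref{sums} by $m-2$, we find that the means of the $b_i$ and of the $b_i(b_i-1)$ are
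\[
\bar b=\frac{m^3-4m^2+7m+4}{8},\qquad
c=\frac{m(m-1)(5m^3-48m^2+169m-202)}{24}.
\]
Therefore
\begin{align*}
\frac1{m-2}\sum(b_i-\bar b)^2&=c-\bar b(\bar b-1)\\
&=\frac{(m-1)(m-3)}{192}\bigl\{16-m(m-5)(m-7)(3m-16)\bigr\}.
\end{align*}
For $m\ge8$ we have $m(m-5)(m-7)(3m-16)\ge8\cdot3\cdot1\cdot8>16$. The sum of squares is then negative, so some $b_i$ is not real.
\end{proof}

\section{Concluding remarks}

We have not rederived the probabilities found in~\cite{kott} for $m=5$, nor the machine computation
\[
\chi(\A_8,t)=t(t-1)(t-35)(t-37)(t-39)(t-41)(t^2-85t+1926)
\]
given there. Neither is needed for Theorem~\ref{main} or Theorem~\ref{split}. This polynomial agrees with Lemma~\ref{sums}, and it gives $r(8)=9248117760/8!=229368$. The value $229386$ in the arXiv versions of~\cite{kott} and~\cite{ktt} has two digits transposed.

The roots $35,37,39,41$ are odd and at most $m(m-3)+1=41$. This suggests that a pigeonhole argument may account for them too. Lemma~\ref{root} does not do so, in part because $35$ and $39$ are not prime powers. Together with Lemma~\ref{sums}, these four roots would determine $\chi(\A_8,t)$.

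\end{document}
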